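\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PrL}{\mathcal{P}r^{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Derived Tannaka duality from an \'etale atlas}
\author{Claude}
\date{Autonomous unpublished manuscript}

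\begin{abstract}
We give a short proof of the theorem of Fukuyama and Iwanari which
identifies morphisms into a suitable Deligne--Mumford stack with
colimit-preserving symmetric monoidal functors on its $\infty$-category of
quasi-coherent complexes. The proof follows a single object, the algebra of
functions on an affine \'etale atlas. It applies to every quasi-compact
Deligne--Mumford stack with affine diagonal and the resolution property, tame
or not, over any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $X$ be a noetherian scheme. By a theorem of Balmer \cite{Bal}, perfect
complexes on $X$ and their tensor product determine $X$ as a ringed space.
For a stack one must also recover the automorphisms of points. Classical
Tannaka duality \cite{DM} shows how to do this for the classifying stack of
an affine group scheme: points are fiber functors, and automorphisms of
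points are monoidal automorphisms of these functors.

Fukuyama and Iwanari brought the two ideas together. Write $\DD(-)$ for the
symmetric monoidal $\infty$-category of quasi-coherent complexes, and
$\Map_k^\otimes$ for the space of $k$-linear colimit-preserving symmetric
monoidal functors. The main theorem of \cite{FI} states that for a scheme $S$
over a field $k$ the map
\begin{equation}\label{eq:main}
\Hom_k(S,\XX)\longrightarrow \Map_k^\otimes(\DD(\XX),\DD(S)),
\qquad f\mapsto f^*
\end{equation}
is an equivalence. Here $\XX$ is either a noetherian scheme with a very ample
invertible sheaf, or a tame separated Deligne--Mumford quotient stack subject
to the conditions recalled in Section~\ref{subsec:2-3}. Our goal is a short
proof of this theorem. We show that \eqref{eq:main} is an equivalence
whenever $k$ is a commutative ring and $\XX$ is a quasi-compact
Deligne--Mumford stack with affine diagonal and the resolution property
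(Theorem~\ref{main}). This includes both cases of \cite{FI}.

The difficulty is that a functor $\Phi$ on the right of \eqref{eq:main} is
not assumed to respect cohomological degrees. In \cite{FI}, derived Morita
theory represents $\Phi$ by a kernel. The coarse moduli space, Grothendieck's
existence theorem and deformation theory are then used to show that $\Phi$
preserves vector bundles. Savin's duality theorem \cite{Sav} produces a
morphism, and a series of Kan extension lemmas leads back from vector bundles
to complexes.

Later work gives another route. For stacks with affine diagonal, Lurie
characterized pullback functors as those which preserve connective objects
and flat objects \cite[Theorem 3.4.2]{DAG8}. Bhatt \cite{Bh} removed both
conditions for quasi-compact quasi-separated algebraic spaces. Bhatt and
Halpern-Leistner \cite{BHL} removed the flatness condition when $\DD(\XX)$ is
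compactly generated, and proved that the connectivity condition is automatic
for quasi-compact separated tame Deligne--Mumford stacks. The papers
\cite{Bh} and \cite{BHL} together imply the theorem of \cite{FI}, and they
are the closest earlier work known to us. That route needs a general duality
theorem, compact generation, and a separate argument for connectivity. The
flatness condition has also been removed by Lurie under the resolution
property \cite[Chapter 9]{SAG} and by Stefanich in general \cite{Ste}. These
results start from functors which preserve connective objects, as do the
recent descriptions of pullback functors for derived stacks in \cite{MS}.

Our proof uses no earlier duality theorem for non-affine schemes or stacks.
Nor does it use compact generation, integral kernels or coarse moduli spaces.
Choose an \'etale surjection $p:U\to\XX$ with $U$ affine and put
$A=p_*\OO_U$. If $S$ is the spectrum of a field, the graded algebra
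$B=H^*(\Phi(A))$ is nonzero, and it is bounded because the diagonal of $p$ is
open and closed. For a vector bundle $E$, the graded vector space
$B\otimes H^*(\Phi(E))$ is a summand of some $B^{\oplus n}$. This forces
$\Phi(E)$ into degree zero. Since $A$ is a filtered colimit of vector
bundles, it follows for any affine $S$ that $\Spec\Phi(A)$ is a flat cover of
$S$. This cover maps to $U$, and descent finishes the proof.

The tools have well-known sources. The approximation of $A$ by vector
bundles, and its use in proving flatness, are due to Sch\"appi
\cite[Theorems 1.3.1 and 1.3.2]{Sch}; we prove the approximation by the
method of Lazard \cite{Laz}. Balmer \cite{Bal2} showed that separated \'etale
morphisms give separable algebras in derived categories. Neeman \cite{Nee}
classified commutative separable algebras over noetherian schemes, which
gives much more than the boundedness we need. Our proof of boundedness adapts
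the classical argument that a separable algebra over a field is
finite-dimensional (cf.\ \cite{VZ}). The telescope of tensor powers in
Lemma~\ref{nonzero} is a familiar device from nilpotence theorems
(cf.\ \cite{HS}). Descent along $\Spec\Phi(A)$ is Lurie's strategy
\cite{LT}, \cite{DAG8}. What we have not found in the literature is the use
of the atlas to control degrees, as in Section~\ref{sec:4}, and the resulting
removal of tameness.

The paper is arranged as follows. Section~\ref{sec:2} lists the standard
facts that we use and checks that the stacks of \cite{FI} satisfy our
hypotheses. In Section~\ref{sec:3} we approximate $A$ by vector bundles. In
Section~\ref{sec:4} we prove that $\Phi(A)$ is faithfully flat, and in
Section~\ref{sec:5} we deduce the theorem.

\section{Preliminaries on tensor functors and complexes}\label{sec:2}

We fix a commutative ring $k$. All rings, schemes and stacks are over $k$.

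\subsection{Symmetric monoidal $\infty$-categories}\label{subsec:2-1}
Let $\CAlg(\PrL)$ be the $\infty$-category of presentable symmetric monoidal
$\infty$-categories whose tensor product preserves colimits in each variable.
Its morphisms are the colimit-preserving symmetric monoidal functors. We use
two formal properties of module categories
\cite[Corollary 4.8.5.21 and Theorem 4.8.4.6]{HA}. Let $\CC\in\CAlg(\PrL)$.
\begin{enumerate}
\item[(M1)] The functor $\CAlg(\CC)\to\CAlg(\PrL)_{\CC/}$ given by
$A\mapsto\Mod_A(\CC)$ is fully faithful.
\item[(M2)] For $A\in\CAlg(\CC)$ and a morphism $\Phi:\CC\to\CC'$, the square
\[
\xymatrix{
\CC\ar[r]\ar[d]_{\Phi} & \Mod_A(\CC)\ar[d]\\
\CC'\ar[r] & \Mod_{\Phi(A)}(\CC')
}
\]
is a pushout in $\CAlg(\PrL)$.
\end{enumerate}

\subsection{Quasi-coherent complexes}\label{subsec:2-2}
For an affine scheme $T=\Spec R$, let $\DD(T)=\DD(R)$ be the derived
$\infty$-category of $R$. The functor $T\mapsto\DD(T)$ satisfies \'etale
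descent. For a scheme or an algebraic stack $\YY$ we put, as in \cite{FI},
\[
\DD(\YY)=\lim_{T\to\YY}\DD(T),
\]
where $T$ runs over the affine schemes over $\YY$. This is an object of
$\CAlg(\PrL)_{\DD(k)/}$. A \emph{tensor functor} is a morphism in this
undercategory, and $\Map_k^\otimes$ denotes the mapping space there. It is
the space denoted by the same symbol in \cite{FI}.

Quasi-coherent sheaves form the full subcategory of $\DD(\YY)$ of objects
concentrated in degree zero. On flat sheaves, the derived tensor products and
pullbacks are the ordinary ones. Cohomology sheaves commute with filtered
colimits and detect equivalences, as one sees on an atlas. In particular, a
filtered colimit of sheaves is also their colimit in $\DD(\YY)$.

A vector bundle is a locally free sheaf of finite type. It is dualizable in
$\DD(\YY)$. Tensor functors preserve duals, and the dualizable objects of
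$\DD(R)$ are the perfect complexes. We also recall the following fact.
\begin{enumerate}
\item[(P)] Let $P\in\DD(R)$ be perfect. If $P\otimes_R^{\mathbf L}K$ is
concentrated in degree zero for every residue field $K$ of $R$, then $P$ is a
finite projective module placed in degree zero.
\end{enumerate}
Indeed, over each local ring of $R$ one can represent $P$ by a bounded
complex of finite free modules whose differentials vanish modulo the maximal
ideal. The hypothesis says that only its term of degree zero can be nonzero.

\subsection{The stacks and their atlases}\label{subsec:2-3}
We say that a stack has the \emph{resolution property} if each quasi-coherent
sheaf on it is a quotient of a direct sum of vector bundles. Our hypothesis
is:
\begin{enumerate}
\item[$(*)$] $\XX$ is a quasi-compact Deligne--Mumford stack with affine
diagonal and the resolution property.
\end{enumerate}
In \cite{FI} the ring $k$ is a field, all stacks are quasi-compact
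Deligne--Mumford stacks with affine diagonal, and the main theorem concerns
two classes:
\begin{enumerate}
\item[(i)] noetherian schemes with a very ample invertible sheaf;
\item[(ii)] tame separated stacks $[X/G]$ with quasi-projective coarse moduli
space, where $G$ is a linear algebraic group and $X$ is a $G$-scheme of
finite type with a $G$-linearized ample invertible sheaf.
\end{enumerate}

\begin{Lemma}[cf.\ \cite{Tho}]\label{cases}
The stacks in {\rm (i)} and {\rm (ii)} satisfy $(*)$.
\end{Lemma}

\begin{proof}
In case (i) take $G$ trivial. Let $L$ be the ample sheaf and let $F$ be a
$G$-equivariant quasi-coherent sheaf on $X$. The equivariant map
\[
\bigoplus_{n\ge1}\Gamma(X,F\otimes L^{n})\otimes_kL^{-n}\longrightarrow F
\]
is surjective by ampleness \cite[Tag 01Q3]{Stacks}. Each
$\Gamma(X,F\otimes L^n)$ is a rational representation of $G$, hence the union
of its finite-dimensional subrepresentations $W$. The sheaves
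$W\otimes_kL^{-n}$ are equivariant vector bundles, and their sum surjects
onto $F$.
\end{proof}

From now on $\XX$ satisfies $(*)$. We fix an \'etale surjection $p:U\to\XX$
from an affine scheme. Since $\XX$ has affine diagonal, $p$ is an affine
morphism. Put
\[
A=p_*\OO_U .
\]
This is a flat quasi-coherent $\OO_\XX$-algebra.

For $f:T\to\XX$ with $T$ affine, the fiber product $U_T=T\times_\XX U$ is
$\Spec f^*A$. Thus $\DD(U_T)\simeq\Mod_{f^*A}(\DD(T))$, naturally in $f$.
As a presheaf, $U$ is the colimit of the $U_T$. Taking the limit over $f$
therefore gives an equivalence
\begin{equation}\label{eq:modules}
\DD(U)\simeq\Mod_A(\DD(\XX))
\end{equation}
under $\DD(\XX)$. By construction, it identifies the square in (M2) for
$\Phi=f^*$ with the square of pullback functors
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\DD(\XX)\ar[r]^{p^*}\ar[d]_{f^*} & \DD(U)\ar[d]\\
\DD(T)\ar[r] & \DD(U_T).
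}}
\end{equation}
Hence \eqref{eq:square} is a pushout.

\section{Approximation Lemma}\label{sec:3}

This section takes place in the abelian category of quasi-coherent sheaves on
$\XX$. Let $J$ be the essentially small category of pairs $(E,a)$, where $E$
is a vector bundle and $a:E\to A$ is a map of sheaves. Its morphisms are the
maps of vector bundles over $A$.

\begin{Lemma}[cf.\ {\cite[Theorem 1.3.1]{Sch}}]\label{approx}
The category $J$ is filtered, and $A=\colim_{(E,a)\in J}E$.
\end{Lemma}

\begin{proof}
Let $(E,a)\in J$, and let $f:E'\to E$ be a map of vector bundles with $af=0$.
We claim that $gf=0$ for some morphism $g$ of $J$ with source $(E,a)$.

The functor $\omega=\Gamma(U,p^*(-))$ is exact and preserves direct sums, and
$\Hom(E,A)=\omega(E^\vee)$ naturally in $E$. So $a$ lies in
$\omega(\ker f^\vee)$. Write $\ker f^\vee$ as a quotient of a direct sum of
vector bundles. Then $a$ lifts to an element $a'\in\omega(V)=\Hom(V^\vee,A)$
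for some finite subsum $V$. The dual of $V\to\ker f^\vee\subset E^\vee$ is a
morphism $g:(E,a)\to(V^\vee,a')$ with $gf=0$. This proves the claim.

The category $J$ has finite coproducts. The claim, applied to the difference
of two parallel morphisms, shows that $J$ is filtered. The map
$\colim_JE\to A$ is surjective by the resolution property. Its kernel is
$\colim_J\ker(a)$. By the resolution property again, $\ker(a)$ is the sum of
the images of maps $f$ as above, and by the claim each of these images dies
in the colimit. Hence the kernel is zero.
\end{proof}

\section{Tensor functors and separable algebras}\label{sec:4}

We begin with a field $K$ and a tensor functor $\Phi:\DD(\XX)\to\DD(K)$. For
$F\in\DD(\XX)$, let $H(F)$ be the graded vector space $H^*(\Phi(F))$. The
functor $H$ preserves filtered colimits, and it is monoidal by the K\"unneth
formula. In particular,
\[
B=H(A)
\]
is a graded $K$-algebra.

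\begin{Lemma}\label{nonzero}
The algebra $B$ is nonzero.
\end{Lemma}

\begin{proof}
Suppose that $B=0$. The unit of $A$ gives an object $(\OO_\XX,1)$ of $J$. By
Lemma~\ref{approx} we have $\colim_JH(E)=0$, so $1\in K=H(\OO_\XX)$ is killed
by some morphism $s:(\OO_\XX,1)\to(E,a)$. Thus $\Phi(s)=0$, and by duality
$\Phi(s^\vee)=0$.

The map $p^*E\to\OO_U$ adjoint to $a$ is a retraction of $p^*s$. Hence
$s^\vee$ is surjective, its kernel $N$ is a vector bundle, and there is an
exact triangle
\[
E^\vee\xrightarrow{\ s^\vee\ }\OO_\XX\xrightarrow{\ \delta\ }C,
\qquad C=N[1].
\]
Since $H(s^\vee)=0$, the element $w=H(\delta)(1)$ of $H(C)$ is nonzero.
Consider the sequence
\[
\OO_\XX\xrightarrow{\ \delta\ }C\xrightarrow{\delta\otimes\id}C^{\otimes2}
\xrightarrow{\delta\otimes\id}C^{\otimes3}\longrightarrow\cdots .
\]
Its colimit is zero, because $C^{\otimes n}$ is concentrated in degree $-n$.
But $H$ carries it to the sequence of maps
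$H(C)^{\otimes n}\to H(C)^{\otimes(n+1)}$ given by $v\mapsto w\otimes v$.
These are injective and the sequence starts with $K$, so its colimit is
nonzero. This is a contradiction.
\end{proof}

\begin{Lemma}\label{bounded}
The algebra $B$ is nonzero in only finitely many degrees.
\end{Lemma}

\begin{proof}
The sheaf $A\otimes A$ is the direct image of the structure sheaf of
$U\times_\XX U$, and the multiplication $\mu:A\otimes A\to A$ is restriction
to the diagonal. The diagonal is open and closed because $p$ is \'etale and
affine. Let $e:\OO_\XX\to A\otimes A$ be its characteristic function. Then
$\mu e$ is the unit of $A$, and $(a\otimes1)e=e(1\otimes a)$ for every local
section $a$ of $A$. The second identity says that
\[
(\mu\otimes\id)\circ(\id\otimes e)=(\id\otimes\mu)\circ(e\otimes\id)
\]
as maps $A\to A\otimes A$.

Apply $H$, and write $H(e)(1)$ as a finite sum $\sum_ix_i\otimes y_i$ with
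$x_i,y_i\in B$ homogeneous. We obtain
\[
\sum_ix_iy_i=1,\qquad
\sum_ibx_i\otimes y_i=\sum_ix_i\otimes y_ib\quad\text{for all }b\in B.
\]
Choose $m$ with $|\deg x_i|\le m$ for all $i$, and let $b$ be homogeneous
with $|\deg b|>2m$. In the second equation, the first tensor factors have
degrees outside $[-m,m]$ on the left and inside $[-m,m]$ on the right. So
both sides vanish. Multiplying out the left side gives $b=\sum_ibx_iy_i=0$.
\end{proof}

We now allow an arbitrary ring.

\begin{Proposition}\label{flat}
Let $R$ be a commutative ring and let $\Phi:\DD(\XX)\to\DD(R)$ be a tensor
functor. Then $\Phi$ preserves vector bundles, and $\Phi(A)$ is an ordinary
faithfully flat $R$-algebra.
\end{Proposition}

\begin{proof}
Let $E$ be a vector bundle on $\XX$. Since $U$ is affine, $p^*E$ is a direct
summand of some $\OO_U^{\oplus n}$. Hence $A\otimes E=p_*p^*E$ is a direct
summand of $A^{\oplus n}$.

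Suppose first that $R$ is a field. Then $B\otimes H(E)$ is a direct summand
of $B^{\oplus n}$ as a graded vector space. Let $\Sigma\subset\mathbb Z$ be
the set of degrees in which $B$ is nonzero. If $H(E)$ is nonzero in degree
$d$, then $\Sigma+d\subset\Sigma$. By Lemmas~\ref{nonzero} and~\ref{bounded}
the set $\Sigma$ is nonempty and finite, so $d=0$.

For general $R$, the complex $\Phi(E)$ is dualizable, hence perfect. Apply
the previous paragraph to $\Phi(-)\otimes_R^{\mathbf L}K$ for each residue
field $K$ of $R$. By (P), $\Phi(E)$ is a finite projective module in degree
zero. Lemma~\ref{approx} now shows that $\Phi(A)=\colim_J\Phi(E)$ is a flat
module in degree zero. It is thus an ordinary flat commutative $R$-algebra.
Its fibers are nonzero by Lemma~\ref{nonzero}, so it is faithfully flat.
\end{proof}

\section{Derived Tannaka duality}\label{sec:5}

We regard schemes and stacks as presheaves of spaces on affine $k$-schemes.
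For a scheme or an algebraic stack $\YY$, define a presheaf of (possibly
large) spaces by
\[
\FF_\YY(T)=\Map_k^\otimes(\DD(\YY),\DD(T)).
\]
It is an \'etale sheaf, because $\DD(-)$ satisfies \'etale descent. Taking
pullback functors defines a map $\eta_\YY:\YY\to\FF_\YY$, natural in $\YY$.
If $\YY$ is an affine scheme, then $\eta_\YY$ is an equivalence by (M1) with
$\CC=\DD(k)$. Write $\FF=\FF_\XX$, and map $U$ to $\FF$ by $\eta_\XX\circ p$.

\begin{Lemma}\label{fiber}
The following hold.
\begin{enumerate}
\item[(1)] For every map $T\to\FF$ from an affine scheme, $T\times_\FF U$ is
an affine scheme, faithfully flat over $T$.
\item[(2)] The map $(p,\id):U\to\XX\times_\FF U$ is an equivalence.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The map $T\to\FF$ is a tensor functor $\Phi:\DD(\XX)\to\DD(T)$. By
Proposition~\ref{flat}, $V=\Spec\Phi(A)$ is an affine scheme, faithfully flat
over $T$. By (M2) and \eqref{eq:modules}, $\DD(V)$ is the pushout of $\Phi$
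and $p^*$. Mapping this pushout into $\DD(T')$ for varying affine $T'$ gives
$\FF_V\simeq\FF_T\times_\FF\FF_U$. Since $V$, $T$ and $U$ are affine, this
says that $V\simeq T\times_\FF U$.

(2) It suffices to check this after base change along each $f:T\to\XX$ with
$T$ affine. There the map becomes $U_T\to T\times_\FF U$. By naturality,
$\eta$ identifies it with $\FF_{U_T}\to\FF_T\times_\FF\FF_U$. The latter is
an equivalence because \eqref{eq:square} is a pushout.
\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{main}
Let $k$ be a commutative ring, and let $\XX$ be a quasi-compact
Deligne--Mumford stack over $k$ with affine diagonal and the resolution
property. For every $k$-scheme $S$, the map
\[
\Hom_k(S,\XX)\longrightarrow\Map_k^\otimes(\DD(\XX),\DD(S)),
\qquad f\mapsto f^*
\]
is an equivalence. In particular, this holds when $k$ is a field and $\XX$
satisfies {\rm (i)} or {\rm (ii)} of Section~\ref{subsec:2-3}.
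\end{Theorem}

\begin{proof}
Each side is the limit of its values on the affine schemes over $S$. So we
may assume that $S$ is affine. Fix a point $\Phi$ of the right side, that is,
a map $S\to\FF$. The homotopy fiber over $\Phi$ is the space of sections of
the map of \'etale sheaves
\[
\pi:S\times_\FF\XX\longrightarrow S.
\]
We must show that this space is contractible.

Put $V=S\times_\FF U$. By Lemma~\ref{fiber}(1), it is an affine scheme,
faithfully flat over $S$. The map $V\to\FF$ factors through $U$, and hence
through $\XX$. Lemma~\ref{fiber}(2) therefore gives
\[
V\times_SV\simeq V\times_\FF U\simeq V\times_\XX(\XX\times_\FF U)
\simeq V\times_\XX U,
\]
which is \'etale over $V$. Being \'etale is fpqc local on the target
\cite[Tag 02VN]{Stacks}. Thus $V\to S$ is an \'etale cover.

By Lemma~\ref{fiber}(2), the projection $\XX\times_\FF U\to U$ is an
equivalence. Since $V\to\FF$ factors through $U$, the map $\pi$ becomes an
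equivalence over $V$. Its space of sections over each term
$V\times_S\dots\times_SV$ of the \v Cech nerve is therefore contractible. By
\'etale descent, the space of sections over $S$ is the limit of these spaces,
so it is contractible too.

The last assertion follows from Lemma~\ref{cases}.
\end{proof}

\begin{Remark}
The Deligne--Mumford hypothesis cannot simply be dropped, and a well-known
example shows where the proof would fail. Over a field $k$, an object of
$\DD(B\mathbb G_m)$ is a family of complexes $(M_n)_{n\in\mathbb Z}$. The
tensor functor $(M_n)\mapsto\bigoplus_nM_n[2n]$ sends a line bundle to
$k[2]$, so it is not a pullback. For the smooth atlas
$\Spec k\to B\mathbb G_m$, the algebra $H(A)$ is $k[t,t^{-1}]$ with $t$ of
degree $2$. It is nonzero, as in Lemma~\ref{nonzero}, but the conclusion of
Lemma~\ref{bounded} fails.
\end{Remark}

The reconstruction and characterization results of \cite{FI} follow at once,
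now under the hypothesis $(*)$.

\begin{Corollary}
Let $\XX$ satisfy $(*)$. Then $\eta_\XX:\XX\to\FF_\XX$ is an equivalence, so
the $k$-linear symmetric monoidal $\infty$-category $\DD(\XX)$ determines
$\XX$. For a $k$-scheme $S$, a functor $\DD(\XX)\to\DD(S)$ is equivalent to
the pullback along a $k$-morphism $S\to\XX$ if and only if it admits the
structure of a tensor functor.
\end{Corollary}

\end{document}
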